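\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{The Degree Spectra of Nowhere Locally Compact Polish Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every nowhere locally compact Polish space with a hyperarithmetical presentation is homeomorphic to a computable Polish space. We then determine all degree spectra of nowhere locally compact Polish spaces: they are exactly the hyperarithmetical upward closures of the classes of $\Sigma^1_2$ equivalence relations. Up to hyperarithmetical equivalence, this also determines the degree spectra of arbitrary Polish spaces.
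\end{abstract}

\maketitle

\section{Introduction}

A \emph{presentation} of a nonempty Polish space $X$ consists of a compatible complete metric $d$ and a dense sequence $(x_i)_i$ of \emph{special points}. We identify it with any element of $2^\N$ that lists rapidly converging rational approximations to the distances $d(x_i,x_j)$. A \emph{basic ball} is an open ball of rational radius around a special point. A \emph{computable Polish space} is a space with a computable presentation. The \emph{degree spectrum} $\Sp(X)$ is the set of Turing degrees that compute some presentation of $X$. Since the metric may vary, $\Sp(X)$ depends only on the homeomorphism type of $X$.

Call $X$ \emph{nowhere locally compact} if no point has a compact neighbourhood. Examples are Baire space, the infinite-dimensional separable Banach spaces, all Polish groups that are not locally compact, and the product of any of these with an arbitrary Polish space. We write $x \leq_h z$ if $x$ is hyperarithmetical in $z$. Pointclasses such as $\Pi^0_2$ and $\Sigma^1_2$ are lightface unless an oracle is displayed. For $C \subseteq 2^\N$ put
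\[
\mathcal{H}(C) := \{ \dd ~:~ x \leq_h \dd \text{ for some } x \in C \}.
\]

A number of recent papers exhibit spaces whose non-computability cannot be removed by any homeomorphism. Harrison-Trainor, Melnikov and Ng \cite{hmn} and Hoyrup, Kihara and Selivanov \cite{hks} found spaces with a $\emptyset'$-computable presentation but no computable one. Koh, Melnikov and Ng \cite{kmn} completed the separation of the standard notions of effective presentability. Answering one of their questions, Bosserhoff \cite{boss} and, independently, Badaev, Bazhenov, Goncharov, Kalmurzayev and Melnikov \cite{bbgkm} constructed a c.e.\ closed subset of $[0,1]$ with no computably compact copy.

Behind these examples lies the general problem of determining which sets of degrees are spectra of Polish spaces. It is shown in \cite{hks} that $\{\dd : \mathbf{a} \leq \dd^{(n)}\}$ is the spectrum of a compact space for all $\mathbf{a}$ and all $n \geq 2$, and that the spectrum of a compact space never has a nonzero least element. Melnikov \cite{melnikov} obtained many further spectra from torsion-free abelian groups. To our knowledge, a full description has been available only for very small classes, such as the countable compact spaces \cite{hks}.

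The constructions just mentioned recover the coded information from compact pieces of the space. Our first result explains why.

\begin{theorem}
\label{hyp}
Let $X$ be a nowhere locally compact Polish space. If $X$ has a presentation that is hyperarithmetical in $\dd$, then it has a $\dd$-computable presentation.
\end{theorem}

Thus the $\emptyset^{(\alpha)}$-computable presentations, for all computable ordinals $\alpha$, yield the same nowhere locally compact spaces as the computable ones. The same holds for the left-c.e.\ and right-c.e.\ presentations studied in \cite{kmn}. If $K$ is any hyperarithmetically presented space, for instance one of the counterexamples above, then $K \times \N^\N$ and $K \times \ell^2$ have computable presentations. The prototype of such results is Spector's theorem on well-orderings \cite{spector}; see \cite{montalban} for further instances.

Theorem \ref{hyp} restricts the possible spectra. A second restriction comes from the fact that homeomorphism is a $\Sigma^1_2$ relation between presentations. Our main result is that there are no others.

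\begin{theorem}
\label{main}
A set of Turing degrees is the degree spectrum of a nowhere locally compact Polish space if and only if it equals $\mathcal{H}(C)$ for some class $C$ of a $\Sigma^1_2$ equivalence relation on $2^\N$.
\end{theorem}

Spectra of classes of definable equivalence relations were considered in \cite{montalban,fst}. Theorem \ref{main} has the following consequences for Polish spaces in general.

\begin{corollary}
\label{cor}
\begin{itemize}
\item[(i)] As $X$ ranges over all Polish spaces, the sets $\{\dd : X \text{ has a presentation} \leq_h \dd\}$ are exactly the sets $\mathcal{H}(C)$ of Theorem \ref{main}.
\item[(ii)] Every nonempty $\Sigma^1_2$ set of degrees that is closed upwards under $\leq_h$ is the spectrum of a Polish space.
\item[(iii)] There are $\leq_h$-incomparable $a,b$ such that $\mathcal{H}(\{a,b\})$ is the spectrum of a Polish space.
\item[(iv)] There is a Polish space whose spectrum is a complete $\Sigma^1_2$ set. This spectrum is not analytic, so it belongs to no countable structure and to no compact Polish space.
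\end{itemize}
\end{corollary}

We do not determine the exact Turing degree spectra of spaces that have points of local compactness. By effective Stone duality \cite{hmn}, these include the spectra of all countable Boolean algebras.

Apart from the facts recalled in Section \ref{background}, the proofs use only elementary topology.

\section{Hyperarithmetical sets}
\label{background}

The following facts are standard, and they relativize to any oracle.

\begin{fact}
\label{basic}
Let $X$ be a computable Polish space with $d \leq 1$.
\begin{itemize}
\item[(i)] The closure of a computable sequence in $X$ is $\Pi^0_2$.
\item[(ii)] If a $\Pi^0_2$ set $Y \subseteq X$ contains a computable sequence that is dense in $Y$, then $Y$ has a computable presentation.
\item[(iii)] The map $x \mapsto (d(x,x_j))_j$ is a computable homeomorphism, with computable inverse, from $X$ onto a $\Pi^0_2$ subset of $[0,1]^\N$.
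\end{itemize}
\end{fact}

For (ii), write $Y = \bigcap_n \{f_n > 0\}$ with uniformly computable $f_n : X \to [0,1]$, and add $\sum_n 2^{-n} \min\{1, |1/f_n(y) - 1/f_n(y')|\}$ to the metric. In (iii), the image is defined by $\inf_j y_j = 0$ and $|y_i - y_j| \leq d(x_i,x_j) \leq y_i + y_j$.

Call $z \in 2^\N$ a \emph{$\Pi^0_2$ singleton} if $\{z\}$ is $\Pi^0_2$.

\begin{fact}[{\cite[Chapter II]{sacks}}]
\label{singleton}
Every hyperarithmetical set is computable in a $\Pi^0_2$ singleton. If $z$ is a $\Pi^0_2$ singleton, then so is $z^{(\omega)}$, uniformly in an index for $\{z\}$.
\end{fact}

\begin{fact}
\label{basis}
\begin{itemize}
\item[(i)] Every member of a finite $\Sigma^1_1$ subset of $2^\N$ is hyperarithmetical.
\item[(ii)] Every nonempty $\sigma$-compact $\Delta^1_1$ subset of a computable Polish space contains a hyperarithmetical point.
\end{itemize}
\end{fact}

Both parts can be found in \cite[Chapter 4]{mosch}. Part (ii) also follows from Louveau's theorem \cite{louveau} that a $\Delta^1_1$ set which is $F_\sigma$ is $\Sigma^0_2(z)$ for some hyperarithmetical $z$. Indeed, by Fact \ref{basic}(iii) we may work in $[0,1]^\N$, where every nonempty $\Pi^0_1(z)$ set contains a $z'$-computable point.

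\section{Outline of the proofs}
\label{outline}

We first describe the ideas informally. A hyperarithmetical presentation is computable in a $\Pi^0_2$ singleton $z$. It is a classical trick that a $\Pi^0_2$ definition may use $z$ as an oracle, provided that the point being tested carries $z$ in one of its coordinates. Using this at every point would destroy all computable points. So we cut $X$ into small open tiles, and let only the points on the nowhere dense \emph{walls} between the tiles carry $z$. From each tile we pull out thin fingers that reach all parts of a box prescribed in advance. This is possible because every open set contains an infinite closed discrete set, at which the fingers can be based. Then we cut the tiles again and repeat. In the limit, the points that avoid all walls form a computably parametrized dense set that does not depend on $X$. The remaining points are recognized with the help of the oracle they carry. A classical relative of this construction is the theorem that nowhere locally compact spaces embed densely in Hilbert space \cite{bowers}.

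To realize $\mathcal{H}(C)$, we attach to each element of a $\sigma$-compact group a finite set of reals that meets $C$. The assignment is defined from a base point $x \in C$, but changing the base point only translates the group, so the homeomorphism type of the resulting space does not depend on $x$. By $\sigma$-compactness, every presentation yields some group element hyperarithmetically, and with it some member of $C$.

Formally, we prove two propositions.

\begin{proposition}
\label{embed}
Let $X$ be a nowhere locally compact Polish space with a hyperarithmetical presentation. Then $X$ is homeomorphic to a $\Pi^0_2$ subset of the Hilbert cube that contains a computable dense sequence. The same holds relative to any oracle.
\end{proposition}

\begin{proposition}
\label{realize}
Let $C$ be a class of a $\Sigma^1_2$ equivalence relation on $2^\N$. There is a nowhere locally compact Polish space $X$ such that every member of $C$ computes a presentation of $X$, and every presentation of $X$ has a member of $C$ hyperarithmetical in it.
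\end{proposition}

Theorem \ref{hyp} follows from Proposition \ref{embed} and Fact \ref{basic}(ii).

\begin{proof}[Proof of Theorem \ref{main}]
Call $x,y \in 2^\N$ equivalent if they are equal or present homeomorphic spaces. This relation is $\Sigma^1_2$, because a homeomorphism and its inverse are determined by their values on the special points, and it is a $\Pi^1_1$ condition that two given assignments of values extend to mutually inverse continuous maps. The presentations of a space $X$ form a class $C$. If $X$ is nowhere locally compact, then $\Sp(X) = \mathcal{H}(C)$ by Theorem \ref{hyp}.

Conversely, given $C$, take $X$ from Proposition \ref{realize}. Then $\Sp(X) \subseteq \mathcal{H}(C)$, and Theorem \ref{hyp} gives the other inclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from the same argument. For (ii), note that a nonempty $\Sigma^1_2$ set $C$ is a class of the $\Sigma^1_2$ equivalence relation ``$x = y$ or $x,y \in C$''.

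For (iii) and (iv), the basis theorem for $\Sigma^1_2$ sets \cite[Chapter 4]{mosch} provides a $\Delta^1_2$ code for a countable transitive model $M$ of a large finite fragment of ZFC. From it we obtain a continuous map $p \mapsto a_p$ on $2^\N$, with a $\Delta^1_2$ code, such that $a_p$ and $a_q$ are mutually Cohen generic over $M$ for $p \neq q$. Then $a_p \notin M[a_q]$, so $a_p \not\leq_h a_q$. If $W \subseteq 2^\N$ is nonempty and $\Sigma^1_2$, then $C = \{a_p : p \in W\}$ is $\Sigma^1_2$. Hence $\mathcal{H}(C)$ is a spectrum, and it contains the degree of $a_p$ exactly when $p \in W$. For (iii) let $W$ consist of two computable points. For (iv) let $W$ be a complete $\Sigma^1_2$ set. Spectra of countable structures and of compact spaces are analytic, since isomorphism and homeomorphism of compact spaces are analytic relations.
\end{proof}

\section{Proof of Proposition \ref{embed}}

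We prove the unrelativized statement; the proof relativizes without change. Fix a hyperarithmetical presentation $(X,d,(x_i)_i)$ with $d \leq 1$. Since $d$ is complete and $X$ is nowhere locally compact, no nonempty open set is totally bounded. So every nonempty open set contains an infinite sequence of special points whose mutual distances are bounded away from $0$. By Fact \ref{singleton}, choose a $\Pi^0_2$ singleton $z_0$ that computes the presentation, and put $z_{k+1} := z_k^{(\omega)}$. The sets $\{z_k\}$ are uniformly $\Pi^0_2$.

We begin with the target space, which does not depend on $X$. Let $Q$ be the Hilbert cube with coordinates
\[
u,\, v,\, w,\, e_0, e_1, \ldots \in [0,1], \qquad t_0, t_1, \ldots \in [-1,1].
\]
List these coordinates as $y^0, y^1, \ldots$ with $y^0 = u$, and put $\|y\| := \sup_n 2^{-n}|y^n|$. The entries of a point of $Q^k$ or $Q^\N$ are its \emph{blocks}, numbered from $0$. On $Q^k$ we use the maximum of the norms of the blocks. The \emph{height} $u(y)$ of $y \in Q^k$ is the $u$-coordinate of its last block. The single point of $Q^0$ has height $1$. A \emph{box} is a nonempty subset of $Q^k$ given by finitely many strict rational bounds on individual coordinates. Boxes are open and convex. The boxes
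\[
D_j := \{ y \in Q ~:~ u > 0,\ v < 2^{-j},\ t_j > 0,\ t_i < 0 \text{ for } i < j \}
\]
are pairwise disjoint.

For $\sigma \in \N^k$ we define a box $R_\sigma \subseteq Q^k$, starting from $R_\emptyset := Q^0$. Given $R_\sigma$, call a box $B \subseteq Q^k$ \emph{admissible for $\sigma$} if
\[
\overline{B} \subseteq R_\sigma \quad\text{and}\quad \diam B \leq 2^{-k} \min_{\overline{B}} u.
\]
The height is positive on $R_\sigma$, so the admissible boxes cover $R_\sigma$. List them computably as $B_{\sigma,0}, B_{\sigma,1}, \ldots$, each infinitely often. Pick rational points $q_{\sigma,j} \in B_{\sigma,j}$, and put
\[
R_{\sigma j} := B_{\sigma,j} \times D_j.
\]
Then $R_\sigma \subseteq D_{\sigma(0)} \times \cdots \times D_{\sigma(k-1)}$. For each $\beta \in \N^\N$ there is a unique $\theta(\beta) \in Q^\N$ with $\theta(\beta)\rs k \in \overline{B_{\beta\rs k, \beta(k)}}$ for all $k$. The map $\theta$ is computable.

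The construction alternates between two lemmas. In both, open subsets of $X$ are given as unions of basic balls. An output is called \emph{arithmetical} if it is uniformly computable in a fixed finite number of jumps of an oracle that computes the presentation and the input.

All choices below are made by taking the first special point, rational number or basic ball that satisfies an arithmetical condition. Distances to open sets and to their images, oscillations, and emptiness of open sets are evaluated on special points. The complement of the closure of an open set is the union of the basic balls that contain none of its special points. For a basic ball $W$, we certify $\overline{W} \subseteq O$ by a formal inclusion (via the triangle inequality) in one of the balls that make up $O$. We certify $g(W) \subseteq B$ by $g$ sending the special points of $W$ into a box whose closure lies in $B$. Every point of $O$, respectively of $g^{-1}(B)$, lies in arbitrarily small balls that are certified in this way.

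\begin{lemma}
\label{tiling}
Let $\sigma \in \N^k$, let $O \subseteq X$ be open, and let $g : O \to R_\sigma$ be continuous. Let $a_0, a_1, \ldots \in O$ be distinct special points with no accumulation point in $O$ and with $g(a_j) \in B_{\sigma,j}$. Then there are pairwise disjoint nonempty open sets $O_0, O_1, \ldots$, forming a locally finite family in $O$ with dense union in $O$, such that
\[
\overline{O_j} \subseteq O, \qquad \diam O_j \leq 2^{-k}, \qquad g(O_j) \subseteq B_{\sigma,j}.
\]
The output is arithmetical.
\end{lemma}
\begin{proof}
Say that a basic ball $W$ \emph{fits} an admissible box $B$ if $\diam W \leq 2^{-k}$ and the inclusions $\overline{W} \subseteq O$ and $g(W) \subseteq B$ are certified. Choose pairwise disjoint balls $W_j$ around the $a_j$ such that $W_j$ has radius at most $2^{-j}$ and fits $B_{\sigma,j}$. They form a locally finite family in $O$. List as $C_0, C_1, \ldots$ the balls that fit some admissible box. These cover $O$.

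The \emph{tiles} are the $W_j$ and the nonempty sets of the form
\[
C_n \setminus \overline{\textstyle\bigcup_j W_j \cup \bigcup_{i<n} C_i}.
\]
They are pairwise disjoint. They are locally finite in $O$, because $C_i$ meets no tile of the second kind with $n > i$. If a nonempty open $U \subseteq O$ misses all $W_j$, then it meets the tile belonging to the least $n$ with $U \cap C_n \neq \emptyset$. So the union of the tiles is dense in $O$.

Assign $B_{\sigma,j}$ to $W_j$, and to the tile belonging to $n$ assign a box that $C_n$ fits. Every admissible box is assigned to infinitely many tiles and occurs infinitely often among the $B_{\sigma,j}$. So the tiles can be numbered in such a way that the $j$-th one is assigned $B_{\sigma,j}$.
\end{proof}

\begin{lemma}
\label{fingers}
Let $k \geq 1$. Let $R \subseteq Q^k$ be a box on which the height is positive and which is closed under increasing the height. Let $O \subseteq X$ be nonempty and open. Let $\varphi : \overline{O} \to Q^k$ be a topological embedding with $\varphi(O) \subseteq R$ and $u \circ \varphi = 0$ on $\partial O$. Finally, let $q_0, q_1, \ldots \in R$.

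Then there are a continuous $g : O \to R$ and distinct special points $a_i \in O$, with no accumulation point in $O$, such that $g(a_i) = q_i$ and such that for every $x \in \partial O$ and every sequence $(b_n)_n$ in $O$,
\begin{equation}
\label{boundary}
b_n \to x \ \Leftrightarrow \ g(b_n) \to \varphi(x).
\end{equation}
The output is arithmetical.
\end{lemma}
\begin{proof}
For each $m \in \N$, choose finitely many special points $p \in O$ whose images are $2^{-m}$-dense in $\varphi(O)$. This is possible as $Q^k$ is compact. For each such $p$, choose an infinite sequence of special points in the open set $\{x \in O : \|\varphi(x) - \varphi(p)\| < 2^{-m}\}$ with mutual distances bounded away from $0$. The union $S_m$ of these finitely many sequences has no accumulation point in $X$.

Put
\[
\delta_i := \dist(q_i, \varphi(O)) + u(q_i) \in (0,2],
\]
and define $m_i \in \N$ by $2^{-m_i} < \delta_i \leq 2^{-m_i+1}$. Infinitely many points of $S_{m_i}$ have their image within $\dist(q_i,\varphi(O)) + 3 \cdot 2^{-m_i}$ of $q_i$. So we can choose distinct points $a_i \in S_{m_i}$ with $\|\varphi(a_i) - q_i\| \leq 4\delta_i$. We claim that
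\begin{equation}
\label{accum}
\text{if } i_n \to \infty \text{ and } a_{i_n} \to x, \text{ then } \delta_{i_n} \to 0 \text{ and } x \in \partial O.
\end{equation}
Indeed, $m_{i_n} \to \infty$ because no $S_m$ has an accumulation point. Since $u(\varphi(a_i)) \leq 5\delta_i$, it follows that $u(\varphi(x)) = 0$, so $x \notin O$.

In particular, the $a_i$ do not accumulate in $O$. Choose pairwise disjoint balls $W_i = B(a_i,r_i)$ with $r_i \leq 2^{-i}$, $\overline{W_i} \subseteq O$, and $\|\varphi(x) - \varphi(a_i)\| \leq \delta_i$ for $x \in W_i$. They form a locally finite family in $O$. For $x \in W_i$, the heights of both $\varphi(x)$ and $q_i$ are at most
\[
L_i := \min\{1, 6\delta_i\}.
\]
Let $\gamma_x : [0,1] \to R$ be the path from $\varphi(x)$ to $q_i$ that consists of three straight segments, each traversed in time $1/3$. The first raises the height to $L_i$. The second moves at height $L_i$ to the point above $q_i$. The third lowers the height to that of $q_i$. Define
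\[
g(x) := \begin{cases}
\gamma_x\big(1 - d(x,a_i)/r_i\big) & \text{if } x \in W_i, \\
\varphi(x) & \text{if } x \in O \setminus \bigcup_i W_i.
\end{cases}
\]
Then $g$ is continuous and $g(a_i) = q_i$. The path $\gamma_x$ stays within $6\delta_i$ of $q_i$, so
\begin{equation}
\label{move}
\|g(x) - \varphi(x)\| \leq 11\delta_i \qquad (x \in W_i).
\end{equation}

As $\varphi$ is an embedding, \eqref{boundary} follows if we show that each of its two sides implies $\|g(b_n) - \varphi(b_n)\| \to 0$. For this we may assume that $b_n \in W_{i_n}$ for all $n$.

Suppose $b_n \to x \in \partial O$. Then $i_n \to \infty$, hence $a_{i_n} \to x$, and \eqref{accum} and \eqref{move} apply.

Suppose $g(b_n) \to \varphi(x)$, so that $u(g(b_n)) \to 0$. Splitting the sequence, we may assume that $g(b_n)$ always lies on the same one of the three segments.
\begin{itemize}
\item On the first, $\|g(b_n) - \varphi(b_n)\| \leq u(g(b_n)) \to 0$.
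\item On the second, $L_{i_n} \to 0$, so $\delta_{i_n} \to 0$.
\item On the third, $\|g(b_n) - q_{i_n}\| \leq u(g(b_n)) \to 0$. So $q_{i_n}$ converges to $\varphi(x)$, which has height $0$ and lies in the closure of $\varphi(O)$. Again $\delta_{i_n} \to 0$.
\end{itemize}
In the last two cases, \eqref{move} finishes the proof.
\end{proof}

We now construct, by recursion on $k = |\sigma|$, the following \emph{data for $\sigma$}: a nonempty open set $O_\sigma \subseteq X$, a continuous map $g_\sigma : O_\sigma \to R_\sigma$, and distinct special points $a_{\sigma,j} \in O_\sigma$ that have no accumulation point in $O_\sigma$ and satisfy $g_\sigma(a_{\sigma,j}) = q_{\sigma,j}$. The data for $\sigma$ will be arithmetical in $z_k$, uniformly in $\sigma$. Start with $O_\emptyset := X$, the constant map, and any arithmetically chosen sequence of distinct special points without accumulation point.

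Given the data for $\sigma$, Lemma \ref{tiling} provides tiles $O_{\sigma j}$. Define the \emph{wall}
\[
N_\sigma := O_\sigma \setminus \bigcup_j O_{\sigma j}.
\]
Note that $\partial O_{\sigma j} \subseteq N_\sigma$. Writing $O_{\sigma j} = \bigcup_n B(c_n,r_n)$ with $r_n \leq 1$, put $p_j(x) := \sum_n 2^{-n-1} \max\{0, r_n - d(x,c_n)\}$. This function is positive exactly on $O_{\sigma j}$. Let $\varphi_\sigma : O_\sigma \to Q^{k+1}$ be the map whose first $k$ blocks are $g_\sigma(x)$ and whose last block has the coordinates
\begin{align*}
u &= \sum_j 2^{-j-1} p_j(x), & t_j &= p_j(x) - d(x, O_{\sigma j}), \\
v &= \min\Big\{1,\ \inf_j \big(2^{-j-1} + d(x,O_{\sigma j})\big)\Big\}, & e_j &= d(x,x_j), \\
w &= \sum_n 2\, z_{k+1}(n)\, 3^{-n-1}.
\end{align*}
The coordinates $e_j$ make $\varphi_\sigma$ an embedding. Local finiteness of the tiles gives $v > 0$ on $O_\sigma$. We have $\varphi_\sigma(O_{\sigma j}) \subseteq R_{\sigma j}$, while on $N_\sigma$ the last block satisfies
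\begin{equation}
\label{wall}
u = 0 \quad\text{and}\quad t_j = -d(x,O_{\sigma j}) \leq 0 \ \text{ for all } j.
\end{equation}
So Lemma \ref{fingers} applies to $O_{\sigma j}$, the restriction of $\varphi_\sigma$ to $\overline{O_{\sigma j}}$, the box $R_{\sigma j}$ and the points $q_{\sigma j, i}$. Its output completes the data for $\sigma j$.

The tiles and all coordinates of $\varphi_\sigma$ except $w$ are arithmetical in $z_k$. Hence the tiles and $\varphi_\sigma$ are computable in $z_{k+1}$, and the data for $\sigma j$ are arithmetical in $z_{k+1}$, all uniformly. This ends the recursion.

\begin{lemma}
\label{walls}
The sets $\varphi_\sigma(N_\sigma)$ are $\Pi^0_2$, uniformly in $\sigma$ and without any oracle.
\end{lemma}
\begin{proof}
Let $k = |\sigma|$. A point $y$ lies in $\varphi_\sigma(N_\sigma)$ iff the coordinates $e_j$ of its last block describe a point $x \in X$ such that $x \in O_\sigma$, $x \notin \bigcup_j O_{\sigma j}$ and $y = \varphi_\sigma(x)$. By Fact \ref{basic}(iii), this is a $\Pi^0_2(z_{k+1})$ condition, say $\Phi_\sigma(y, z_{k+1})$. The last $w$-coordinate of every such $y$ is the ternary code of $z_{k+1}$. Therefore $y \in \varphi_\sigma(N_\sigma)$ iff its last $w$-coordinate lies in the middle-thirds set and the sequence $z$ that it codes satisfies $z \in \{z_{k+1}\}$ and $\Phi_\sigma(y,z)$. This condition is $\Pi^0_2$.
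\end{proof}

By completeness, for each $\beta \in \N^\N$ the intersection $\bigcap_k O_{\beta \rs k}$ consists of a single point $x_\beta$. Every point of $X$ is either of this form, for a unique $\beta$, or lies in a unique wall. Define $\kappa : X \to Q^\N$ by
\[
\kappa(x_\beta) := \theta(\beta), \qquad \kappa(x) := (\varphi_\sigma(x), 0, 0, \ldots) \ \text{ for } x \in N_\sigma.
\]
For $x \in O_\sigma$ and $k = |\sigma|$ we have $\kappa(x) \rs k \in R_\sigma$, because $R_\tau$ projects into $R_\sigma$ whenever $\tau$ extends $\sigma$. Moreover,
\begin{equation}
\label{close}
\|\kappa(x) \rs k - g_\sigma(x)\| \leq \min\{ u(\kappa(x)\rs k),\ u(g_\sigma(x)) \} \qquad (x \in O_\sigma).
\end{equation}
Indeed, the two points are equal if $x \in N_\sigma$, and both lie in the admissible box $B_{\sigma,j}$ if $x \in O_{\sigma j}$.

To obtain continuity at the walls, we damp each block by the heights of the earlier ones. Define
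\[
\Lambda(y)_k := u(y_0) \cdots u(y_{k-1})\, y_k, \qquad \iota := \Lambda \circ \kappa : X \to Q^\N.
\]
If $y_0, \ldots, y_{k-1}$ have positive heights, then $y \rs (k+1)$ can be recovered computably from $\Lambda(y)$, since $y_i = \Lambda(y)_i / u(\Lambda(y)_{i-1})$ for $1 \leq i \leq k$. Consider the uniformly c.e.\ open sets
\[
V_\sigma := \{ y \in Q^\N ~:~ \text{for all } k < |\sigma|, \text{ the block } y_k \text{ has } t_{\sigma(k)} > 0 \text{ and } t_i < 0 \text{ for } i < \sigma(k) \}.
\]
Multiplication by a positive number preserves signs, and the sign conditions for different values of $\sigma(k)$ are incompatible. Together with \eqref{wall}, this gives
\begin{equation}
\label{pre}
\iota^{-1}(V_\sigma) = O_\sigma.
\end{equation}

\begin{lemma}
\label{iota}
The map $\iota$ is a topological embedding.
\end{lemma}
\begin{proof}
We show that $b_n \to x$ iff $\iota(b_n) \to \iota(x)$.

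First let $x = x_\beta$. By \eqref{pre}, either condition implies that for each $k$ almost all $b_n$ lie in $O_{\beta \rs (k+1)}$. For these $n$ we have $d(b_n,x) \leq 2^{-k}$, and $\kappa(b_n)\rs k$ and $\kappa(x) \rs k$ lie in a common box of diameter at most $2^{-k}$. So both conditions hold.

Now let $x \in N_\sigma$ and $k = |\sigma|$. Under either condition almost all $b_n$ lie in $O_\sigma$, so assume that all do. The first $k$ blocks of $\kappa(x)$ have positive height, and the next one has height $0$. Hence $\iota(b_n) \to \iota(x)$ is equivalent to
\begin{equation}
\label{conv}
\kappa(b_n) \rs (k+1) \to \varphi_\sigma(x).
\end{equation}

We claim that if $b_n \to x$ or \eqref{conv} holds, then the sequence $(b_n)_n$ meets only finitely many tiles $O_{\sigma j}$, and $x \in \partial O_{\sigma j}$ for each tile that it meets infinitely often. If $b_n \to x$, this follows from local finiteness. Suppose \eqref{conv} holds. For $b_n \in O_{\sigma j}$, block $k$ of $\kappa(b_n)$ lies in $D_j$, so it has $v < 2^{-j}$ and $t_j > 0$. The last block of $\varphi_\sigma(x)$ has $v > 0$, so only finitely many $j$ occur. If $j$ occurs infinitely often, that block has $t_j \geq 0$, and \eqref{wall} gives $d(x,O_{\sigma j}) = 0$. This proves the claim.

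Splitting the sequence into finitely many parts, we are left with two cases. If all $b_n$ lie in $N_\sigma$, then $\kappa(b_n)\rs(k+1) = \varphi_\sigma(b_n)$, and we use that $\varphi_\sigma$ is an embedding. Otherwise all $b_n$ lie in one tile $O_{\sigma j}$ with $x \in \partial O_{\sigma j}$. Since $\varphi_\sigma(x)$ has height $0$, inequality \eqref{close} for $\sigma j$ shows that \eqref{conv} is equivalent to $g_{\sigma j}(b_n) \to \varphi_\sigma(x)$. By \eqref{boundary}, this is equivalent to $b_n \to x$.
\end{proof}

Put $Y := \iota(X)$. For each $k$, the sets $O_\sigma$ with $|\sigma| = k+1$ have dense union and diameter at most $2^{-k}$. So the points $x_\beta$ with $\beta$ eventually zero are dense in $X$. Their images $\Lambda(\theta(\beta))$ form a computable sequence that is dense in $Y$. By Fact \ref{basic}(i), $\overline{Y}$ is $\Pi^0_2$.

The sets $\iota(N_\sigma)$ are uniformly $\Pi^0_2$ as well. Indeed, let $k = |\sigma|$. Then $y \in \iota(N_\sigma)$ iff the first $k$ blocks of $y$ have positive height, undoing the damping on the first $k+1$ blocks yields a point of $\varphi_\sigma(N_\sigma)$, and all later blocks vanish. So Lemma \ref{walls} applies. Finally, we claim that
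\[
y \in Y \ \Leftrightarrow \ y \in \overline{Y} \ \wedge\ (\forall \sigma)\Big[\, y \in V_\sigma \ \Rightarrow\ \big( y \in \iota(N_\sigma) \ \vee\ (\exists j)\ y \in V_{\sigma j} \big) \Big].
\]
The implication from left to right follows from \eqref{pre}. Suppose the right side holds. If $y$ lies in some $\iota(N_\sigma)$, we are done. Otherwise, since $V_\emptyset = Q^\N$, there is a $\beta$ with $y \in V_{\beta \rs k}$ for all $k$. Write $y = \lim_n \iota(b_n)$. By \eqref{pre}, each $O_{\beta \rs k}$ contains almost all $b_n$. So $b_n \to x_\beta$ and $y = \iota(x_\beta) \in Y$.

The right side is a $\Pi^0_2$ condition. As $Q^\N$ is computably homeomorphic to the Hilbert cube, Proposition \ref{embed} follows. \qed

\section{Proof of Proposition \ref{realize}}

Let $C$ be a class of the $\Sigma^1_2$ equivalence relation $E$. There is a $\Pi^0_2$ relation $P$ such that
\[
x \mathrel{E} y \ \Leftrightarrow \ (\exists r \in 2^\N)(\forall f \in 2^\N)\ \neg P(x \oplus y \oplus r,\, f).
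\]
We regard every $h = x \oplus y \oplus r \in 2^\N$ as an \emph{edge} with endpoints $s(h) := x$ and $t(h) := y$. Say that $f$ \emph{refutes} $h$ if $P(h,f)$, and call $h$ \emph{sound} if nothing refutes it. Thus $x \mathrel{E} y$ iff there is a sound edge from $x$ to $y$.

Let $G$ be the group of all functions $2^{<\N} \to \Z$, with the product topology. As a space it is computably homeomorphic to Baire space. For $x \in 2^\N$, let $[x] \in G$ be the characteristic function of the set of initial segments of $x$. For $c \in G$ put
\[
\supp c := \{ x \in 2^\N ~:~ c(x \rs m) \neq 0 \text{ for infinitely many } m \}.
\]
The relation $x \in \supp c$ is $\Pi^0_2$. Let $A$ be the subgroup of $G$ generated by all $[x]$. The $[x]$ are linearly independent, and for $c \in A$ the set $\supp c$ consists of the finitely many $x$ that have a nonzero coefficient in $c$. The sets $\{\pm[x_1] \pm \cdots \pm [x_k] : x_1, \ldots, x_k \in 2^\N\}$ are finite unions of computable images of Cantor space, uniformly in $k$. So $A$ is $\sigma$-compact and $\Sigma^0_2$.

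A string $\rho$ of length $3m$ determines strings $s(\rho)$ and $t(\rho)$ of length $m$. The formula
\[
(\partial c)(\tau) := \sum_{|\rho| = 3|\tau|,\ t(\rho) = \tau} c(\rho) \ - \sum_{|\rho| = 3|\tau|,\ s(\rho) = \tau} c(\rho)
\]
defines a computable homomorphism $\partial : G \to G$ with $\partial[h] = [t(h)] - [s(h)]$.

For $x \in C$, define $Y_x \subseteq G \times 2^\N$ as follows. We put $(c,p) \in Y_x$ if $c \notin A$, or if $p = 1^\frown(y \oplus h \oplus f)$ and at least one of the following holds:
\begin{itemize}
\item[(a)] $y \in \supp([x] + \partial c)$;
\item[(b)] $h \in \supp c$, the edge $h$ is refuted by $f$, and $y$ is an endpoint of $h$.
\end{itemize}
The set $Y_x$ is $\Pi^0_2(x)$, and
\begin{equation}
\label{defA}
c \in A \ \Leftrightarrow \ (c, 0^\N) \notin Y_x.
\end{equation}

\begin{lemma}
\label{finite}
Let $x \in C$ and $c \in A$. Then the set
\[
F_x(c) := \{ y ~:~ (\exists h)(\exists f)\ (c, 1^\frown(y \oplus h \oplus f)) \in Y_x \}
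\]
is finite and contains a member of $C$.
\end{lemma}
\begin{proof}
The set consists of $\supp([x] + \partial c)$ and the endpoints of the unsound edges in $\supp c$, so it is finite. If one of these endpoints is in $C$, we are done. Otherwise every edge in $\supp c$ has both or neither of its endpoints in $C$. Then the coefficients of $[x] + \partial c$ at the members of $C$ add up to $1$, so one of them is nonzero.
\end{proof}

\begin{lemma}
\label{translate}
For $x, x' \in C$ there is a translation of $G$ that carries $Y_x$ onto $Y_{x'}$.
\end{lemma}
\begin{proof}
Let $h_0$ be a sound edge from $x$ to $x'$, and translate by $c \mapsto c' := c - [h_0]$. This preserves $A$. We have $[x'] + \partial c' = [x] + \partial c$, and $\supp c$ and $\supp c'$ contain the same unsound edges.
\end{proof}

It remains to turn $Y_x$ into a space. Realize the full binary tree as a metric tree in which the edges from a node $\tau$ to its children have length $2^{-|\tau|}$. Its completion adds a set of \emph{ends}, which we identify with $2^\N$. At each node $\tau$, attach by a single point a closed connected orientable surface $S_\tau$ of diameter at most $2^{-|\tau|}$, using a computable injective assignment of genera to nodes. The result is a computable compact space $J$ in which the set of ends is $\Pi^0_1$. Define
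\[
X_x := \{ (c,p) \in G \times J ~:~ p \text{ is not an end, or } (c,p) \in Y_x \}.
\]
This set is $\Pi^0_2(x)$ and contains the dense set $G \times (J \setminus 2^\N)$. By Fact \ref{basic}(ii), it has an $x$-computable presentation. Every nonempty open subset of $X_x$ meets some closed set $G \times \{p\} \subseteq X_x$, so $X_x$ is nowhere locally compact. By Lemma \ref{translate}, the homeomorphism type $X$ of $X_x$ is the same for all $x \in C$. So every member of $C$ computes a presentation of $X$.

\begin{lemma}
\label{copies}
The path components of $X_x$ are its fibres over the points of $G$. The subsets of $X_x$ that are homeomorphic to $S_\tau$ are exactly the sets $\{c\} \times S_\tau$.
\end{lemma}
\begin{proof}
The space $G$ is totally disconnected, and $J$ stays path connected when any set of ends is removed. This gives the first statement. Two distinct points of $J$ that do not lie on a common attached surface are separated by a single point of the tree. A closed surface has no cut points, so any copy of $S_\tau$ in $J$ lies within some $S_{\tau'}$. By invariance of domain it equals $S_{\tau'}$, and comparing genera gives $\tau' = \tau$.
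\end{proof}

Now fix $x \in C$ and an arbitrary presentation $z$ of $X_x$. All complexity bounds below refer to this presentation. For $a \in X_x$, let $c(a) \in G$ be its first coordinate.

Paths in $X_x$ and embeddings of $S_\tau$ into $X_x$ are coded by their values on a dense sequence, together with moduli of continuity and, for embeddings, of injectivity. Being such a code is arithmetical in $z$. By Lemma \ref{copies}, the relations
\[
c(a) = c(b) \qquad\text{and}\qquad a \in G \times S_\tau
\]
are therefore $\Sigma^1_1(z)$, uniformly in $\tau$. Moreover, $a \notin G \times S_\emptyset$ iff $a$ is joined by a path to a copy of $S_\emptyset$ that does not contain $a$. So $G \times S_\emptyset$ is $\Delta^1_1(z)$.

For $a \in X_x$ and $p \in 2^\N$, consider the sequences $(a_n)_n$ with $c(a_n) = c(a)$ and $a_n \in G \times S_{p \rs n}$ for all $n$. Such sequences exist, and being one is a $\Sigma^1_1(z)$ condition. Each of them converges in $G \times J$ to $(c(a),p)$. Hence all of them are Cauchy in the presentation $z$ if $(c(a),p) \in Y_x$, and none of them is Cauchy otherwise. It follows that the relation $(c(a),p) \in Y_x$ between $a$ and $p$ is $\Delta^1_1(z)$.

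By \eqref{defA}, the set $A \times S_\emptyset \subseteq X_x$ is thus $\Delta^1_1(z)$. It is nonempty and $\sigma$-compact, so by Fact \ref{basis}(ii) it contains a point $a$ that is hyperarithmetical in $z$. Then $F_x(c(a))$ is $\Sigma^1_1(z)$. By Lemma \ref{finite} and Fact \ref{basis}(i), it contains a member of $C$ that is hyperarithmetical in $z$. This proves Proposition \ref{realize}. \qed

\end{document}
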